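\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\CC{\mathcal{C}}
\def\MM{\mathcal{M}}
\newcommand\hstar{h^\ast}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lk}{\operatorname{lk}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Realizing boundary $\hstar$-polynomials of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

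\begin{document}

\begin{abstract}
The lattice points on the boundaries of the dilates of a lattice $d$-polytope are encoded by a palindromic polynomial $a_0+a_1z+\dots+a_dz^d$, its \emph{boundary $\hstar$-polynomial}. Stapledon (2009, 2016) found linear inequalities for the $a_j$. We prove converses to his results. His inequalities characterize boundary $\hstar$-polynomials for $d\le5$, do so up to finitely many exceptions for $d=6,7$, and do so for $d=8$ when $a_1\ge3$. In every dimension, each unimodal palindromic integer polynomial with $a_0=1$ and $a_1\ge\lfloor d/2\rfloor-1$ occurs, and the boundary $\hstar$-polynomials asymptotically fill the lattice points of a convex cone. The main tool is a local--global principle: the lattice structure on the boundary of a simplicial polytope can be prescribed one prime at a time, and convexity imposes no condition on it.
\end{abstract}

\maketitle

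\section{Introduction}\label{sec:intro}

Let $P\subset\R^d$ be a \emph{lattice $d$-polytope}, i.e., a $d$-dimensional convex polytope with vertices in $\Z^d$; throughout, $d\ge2$. By a theorem of Ehrhart~\cite{ehrhart}, the function $\ehr_P(n):=|nP\cap\Z^d|$ is a polynomial $k_dn^d+\dots+k_0$ in the positive integer $n$. A central problem of the subject is to say which polynomials arise in this way. Scott~\cite{scott} solved it for $d=2$, and no solution is known for any $d\ge3$.

Bajo and Beck~\cite{bajobeck} proposed to approach Ehrhart theory through the \emph{boundary $\hstar$-polynomial} $\hstar_{\partial P}(z)$, given by
\[
1+\sum_{n\ge1}\bigl|\partial(nP)\cap\Z^d\bigr|\,z^n=\frac{\hstar_{\partial P}(z)}{(1-z)^d}\,.
\]
By Ehrhart--Macdonald reciprocity, $|\partial(nP)\cap\Z^d|=2(k_{d-1}n^{d-1}+k_{d-3}n^{d-3}+\cdots)$. So classifying boundary $\hstar$-polynomials amounts to classifying one half of the Ehrhart polynomial, namely the tuple $(k_{d-1},k_{d-3},\dots)$. This is the problem we study.

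The polynomial $\hstar_{\partial P}(z)=a_0+a_1z+\dots+a_dz^d$ has integer coefficients and is \emph{palindromic}: $a_j=a_{d-j}$. As explained in~\cite{bajobeck}, it equals the polynomial $a(z)$ in Stapledon's symmetric decomposition of the $\hstar$-polynomial of $P$. Stapledon proved the following necessary conditions for it \cite[Theorem~2.14]{stapledon09}, \cite[Section~1]{stapledon16}; the first is a relative of Hibi's lower bound theorem~\cite{hibi}.

\begin{thm}[Stapledon]\label{thm:stapledon}
The boundary $\hstar$-polynomial of a lattice $d$-polytope satisfies
\begin{align}
&1=a_0\le a_1\le a_j\qquad\text{for } j=2,\dots,d-1\,,\label{eq:lbt}\\
&a_1+a_2\le a_3+a_4\qquad\text{if } d\ge7\,.\label{eq:additive}
\end{align}
\end{thm}

For $d\ge9$, further inequalities are given in~\cite{stapledon16}. Using examples of Payne~\cite{payne}, Stapledon also showed that reflexive polytopes of dimension at most $7$ satisfy no other linear inequalities of a certain ``balanced'' type. However, there are only finitely many reflexive polytopes in each dimension~\cite{lagariasziegler}, so these examples realize only finitely many polynomials. For polytopes with a regular unimodular boundary triangulation, stronger necessary conditions follow from the $g$-theorem~\cite{juhnkeschlie,stapledon09}.

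Our goal is to supply \emph{sufficient} conditions, in the role that the Billera--Lee theorem~\cite{billeralee} plays for $h$-vectors of simplicial polytopes. We first show that in low dimensions Theorem~\ref{thm:stapledon} is essentially the whole truth.

\begin{thm}\label{thm:low}
Let $d\le8$, and let $\mathcal{A}_d$ be the set of palindromic integer polynomials of degree $d$ that satisfy \eqref{eq:lbt} and \eqref{eq:additive}. The following are boundary $\hstar$-polynomials of lattice $d$-polytopes:
\begin{enumerate}[{\rm (a)}]
\item every member of $\mathcal{A}_d$ with $a_1\ge\lfloor\frac d2\rfloor-1$;
\item all but finitely many members of $\mathcal{A}_d$ with $a_1=\lfloor\frac d2\rfloor-2$.
\end{enumerate}
In particular, the set of boundary $\hstar$-polynomials equals $\mathcal{A}_d$ for $d\le5$, and it has finite complement in $\mathcal{A}_d$ for $d=6,7$.
\end{thm}

The next two theorems hold in all dimensions. The first says that the nonlinear (Macaulay) conditions of the $g$-theorem disappear for boundary $\hstar$-polynomials.

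\begin{thm}\label{thm:unimodal}
Every palindromic integer polynomial of degree $d$ with
\[
1=a_0\le a_1\le\dots\le a_{\lfloor d/2\rfloor}\qquad\text{and}\qquad a_1\ge\lfloor\tfrac d2\rfloor-1
\]
is the boundary $\hstar$-polynomial of a lattice $d$-polytope.
\end{thm}

The second says that for polytopes with many boundary lattice points, the classification is asymptotically a matter of linear inequalities alone. Put $e:=\lfloor\frac d2\rfloor$ and $w(P):=(a_1,\dots,a_e)\in\Z^e$; this vector determines $\hstar_{\partial P}(z)$.

\begin{thm}\label{thm:cone}
For every $d$ there is a full-dimensional closed convex cone $\CC_d\subset\R^e$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item For every lattice $d$-polytope $P$, the $\ell_1$-distance from $w(P)/\hstar_{\partial P}(1)$ to $\CC_d$ is at most $d\,4^d/|\partial P\cap\Z^d|$.
\item If $\CC'$ is a closed cone such that $\CC'\setminus\{0\}$ lies in the interior of $\CC_d$, then all but finitely many points of $\CC'\cap\Z^e$ equal $w(P)$ for some lattice $d$-polytope $P$.
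\end{enumerate}
\end{thm}

These results stop short of a complete classification. We do not know whether any exception in Theorem~\ref{thm:low}(b) actually occurs, we do not settle the case $d=8$, $a_1=1$, and we do not determine $\CC_d$ explicitly for $d\ge9$.

All three theorems come from one observation. Stapledon~\cite{stapledon16} remarked that the proofs of his inequalities do not use convexity. For the boundary, we show that convexity can also be dropped from the \emph{constructions}. A lattice $(d-1)$-simplex in $\R^d$ is unimodular if and only if its vertices remain affinely independent modulo every prime, and affine dependence is a condition of codimension two. This leaves enough room to move the vertices of a badly self-intersecting lattice sphere into convex position without changing the lattice structure of any face. Once this is known, boundary $\hstar$-polynomials can be added by taking connected sums.

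Section~\ref{sec:placements} defines $\hstar$-polynomials for such self-intersecting spheres, and Section~\ref{sec:localglobal} proves the local--global principle that makes them convex. Section~\ref{sec:sums} introduces our building blocks and proves Theorem~\ref{thm:unimodal}. Theorems~\ref{thm:low} and~\ref{thm:cone} are proved in Sections~\ref{sec:low} and~\ref{sec:cone}.


\section{The $\hstar$-polynomial of a Placed Sphere}\label{sec:placements}

By a \emph{sphere} we mean an abstract simplicial complex $K$ (including the empty face) that is isomorphic to the boundary complex of a simplicial $d$-polytope. Let $V$ be its vertex set. A \emph{placement} of $K$ is a map $\varphi\colon V\to\Z^d$ such that $(\varphi(v))_{v\in F}$ is affinely independent for each $F\in K$. There is no other requirement: the simplices $\conv\varphi(F)$ may cross, and nonadjacent vertices may have the same image.

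To a face $F$ we attach the finite abelian group
\[
G_\varphi(F):=\Bigl\{\lambda\in(\Q/\Z)^V:\ \supp\lambda\subseteq F,\ \ \sum_{v}\lambda_v\,(\varphi(v),1)=0\text{ in }(\Q/\Z)^{d+1}\Bigr\}.
\]
Its elements correspond to the lattice points in the fundamental parallelepiped of $\conv\varphi(F)$. We call $F$ \emph{unimodular} if $G_\varphi(F)=0$. The \emph{height} $\hgt(\lambda)\in\Z$ is the sum of the coordinates of $\lambda$, each represented in $[0,1)$.

We define $\hstar_\varphi(z)$ by counting lattice points face by face:
\[
1+\sum_{n\ge1}\ \sum_{\emptyset\ne F\in K}\bigl|\operatorname{relint}(n\conv\varphi(F))\cap\Z^d\bigr|\,z^n=\frac{\hstar_\varphi(z)}{(1-z)^d}\,.
\]
The open cone over $\conv\varphi(F)$ is tiled by translates of $\sum_{v\in F}(0,1]\,(\varphi(v),1)$. Hence
\begin{equation}\label{eq:faces}
\hstar_\varphi(z)=\sum_{F\in K}c_F(z)\,,\qquad\text{where}\quad
c_F(z):=(1-z)^{d-|F|}\sum_{\lambda\in G_\varphi(F)}z^{\hgt(\lambda)+|F\setminus\supp\lambda|}\,.
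\end{equation}
Collecting the terms with the same $\lambda$ gives the formula of Betke and McMullen~\cite{betkemcmullen},
\begin{equation}\label{eq:bm}
\hstar_\varphi(z)=\sum_{\lambda\in\bigcup_F G_\varphi(F)}z^{\hgt(\lambda)}\,h_{\lk(\supp\lambda)}(z)\,,
\end{equation}
in which $h_{\lk E}(z)=\sum_{E\subseteq F\in K}z^{|F\setminus E|}(1-z)^{d-|F|}$ is the $h$-polynomial of the link of $E$. In particular, $\hstar_\varphi(z)$ depends only on $K$ and on the groups of its facets.

Every polytope is covered by this setup, by the following standard fact.

\begin{lem}\label{lem:triangulate}
For every lattice $d$-polytope $P$ there is a sphere with vertex set $V=\partial P\cap\Z^d$ such that the inclusion $\varphi\colon V\to\Z^d$ is a placement with $\hstar_\varphi(z)=\hstar_{\partial P}(z)$.
\end{lem}

\begin{proof}
Use an interior point of $P$ as origin, and let $\omega\colon V\to\R$ be a small generic perturbation of $v\mapsto\|v\|^2$. The regular triangulations that $\omega$ induces on the facets of $P$ form a triangulation $K$ of $\partial P$ with vertex set $V$. For small $\varepsilon>0$, the complex $K$ is the boundary complex of the convex hull of the points $v/(1+\varepsilon\omega(v))$, so it is a sphere. Its relatively open simplices partition $\partial P$.
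\end{proof}


\section{A Local--Global Principle}\label{sec:localglobal}

A placement $\psi$ is \emph{convex} if it identifies $K$ with the boundary complex of the simplicial polytope $P=\conv\psi(V)$. In this case $\hstar_\psi(z)=\hstar_{\partial P}(z)$. We write $G_{(p)}$ for the $p$-primary part of a finite abelian group $G$.

\begin{thm}\label{thm:localglobal}
Let $K$ be a sphere with $\mu$ facets, and let $S$ be a finite set of primes containing all primes $p\le\mu$. For each $p\in S$, let $\varphi_p$ be a placement of $K$. Then $K$ has a convex placement $\psi$ such that, for every face $F$,
\[
G_\psi(F)_{(p)}=\begin{cases}G_{\varphi_p}(F)_{(p)}&\text{if }p\in S,\\ 0&\text{if }p\notin S.\end{cases}
\]
\end{thm}

That a condition of codimension two can be avoided modulo all primes at once is the idea behind Ekedahl's sieve~\cite{ekedahl}. In our situation there is an elementary argument, because the coordinate axes may be stretched independently.

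\begin{proof}
Fix a simplicial polytope with boundary complex $K$, and let $x_1,\dots,x_d\in\R^V$ list the first, \dots, $d$th coordinates of its vertices. Since the polytope is simplicial, there is $\varepsilon>0$ such that changing these coordinates by less than $\varepsilon$ does not change the boundary complex. For $p\in S$, choose $n_p\ge1$ such that $p^{n_p-1}$ annihilates all of the groups $G_{\varphi_p}(F)_{(p)}$.

We construct the coordinate vectors $y_1,\dots,y_d\in\Z^V$ of $\psi$ one after another. For a facet $F$, let $M_k(F)$ be the $d\times(k+1)$ matrix whose columns are the restrictions to $F$ of the all-ones vector and of $y_1,\dots,y_k$. We require:
\begin{enumerate}[(i)]
\item $\|y_k/t_k-x_k\|_\infty<\varepsilon$ for some $t_k>0$;
\item for $p\in S$, the vector $y_k$ is congruent modulo $p^{n_p}$ to the $k$th coordinate vector of $\varphi_p$;
\item every $M_k(F)$ has rank $\min(k+1,d)$ over $\Q$;
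\item every $M_k(F)$ has rank at least $k$ over $\FF_p$, for every prime $p\notin S$.
\end{enumerate}
Conditions (iii) and (iv) hold for $k=0$. Suppose $y_1,\dots,y_k$ have been chosen, where $0\le k<d$. By (iii), the set $T$ of primes $p\notin S$ for which some $M_k(F)$ has rank exactly $k$ over $\FF_p$ is finite. For $p\notin S\cup T$, condition (iv) will hold for $k+1$ whatever we choose.

Let $p\in T$. If $M_k(F)$ has rank $k<d$ over $\FF_p$, then the vectors in $\FF_p^V$ whose restriction to $F$ lies in the column space of $M_k(F)$ form a proper subspace. There are at most $\mu<p$ of these subspaces, so some vector of $\FF_p^V$ avoids them all. If $y_{k+1}$ reduces to this vector, then (iv) holds for $k+1$ at $p$.

By the Chinese remainder theorem, (ii) and (iv) therefore hold for all $y_{k+1}$ in some coset of a finite-index subgroup of $\Z^V$. For large $t$, the open cube with center $tx_{k+1}$ and side length $2t\varepsilon$ contains at least a positive constant times $t^{|V|}$ points of this coset. Condition (iii) excludes only finitely many proper subspaces of $\R^V$, which contain $O(t^{|V|-1})$ of these points. So $y_{k+1}$ exists.

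By (i), the map $\psi=(y_1,\dots,y_d)$ is a convex placement, since rescaling the axes preserves convexity. For $p\notin S$, condition (iv) with $k=d$ says that the vectors $(\psi(v),1)$, $v\in F$, are linearly independent modulo $p$. Thus $G_\psi(F)$ has no element of order $p$. For $p\in S$, condition (ii) shows that $G_\psi(F)$ and $G_{\varphi_p}(F)$ have the same elements of order dividing $p^{n_p}$. None of these has order exactly $p^{n_p}$, so neither group has elements of larger $p$-power order, and the $p$-primary parts agree.
\end{proof}

\begin{cor}\label{cor:convex}
For every placement $\varphi$ of a sphere there is a simplicial lattice $d$-polytope $P$ with $\hstar_{\partial P}(z)=\hstar_\varphi(z)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:localglobal} with all $\varphi_p=\varphi$, taking $S$ large enough to contain every prime that divides some $|G_\varphi(F)|$. Then $G_\psi(F)=G_\varphi(F)$ for all $F$, and \eqref{eq:faces} applies.
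\end{proof}

\begin{rmk}
Theorem~\ref{thm:localglobal} also decides which simplicial polytopes are combinatorially equivalent to a lattice polytope with unimodular facets. This happens if and only if, for each prime $p\le\mu$, some map $V\to\FF_p^d$ makes all facets affinely independent. For $d=3$ it always happens: properly color the planar graph of the polytope with the eight points of $\{0,1\}^3$, any three of which span a unimodular triangle. For $d\ge4$ it can fail, since the condition at $p=2$ forces the graph to be $2^d$-colorable.
\end{rmk}


\section{A Proof of Theorem~\ref{thm:unimodal} via Connected Sums}\label{sec:sums}

Connected sums are a familiar way to add face numbers of polytopes; see, e.g., \cite{ziegleradditive}. Forming them geometrically takes a projective transformation, which destroys the lattice. For placements this difficulty does not arise.

\begin{con}\label{con:sum}
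Let $\varphi$ and $\varphi'$ be placements of spheres $K$ and $K'$ with unimodular facets $F$ and $F'$. Identify $F$ with $F'$ by a bijection and delete this facet. The result $K\#K'$ is again the boundary complex of a simplicial polytope \cite[Example~8.41]{ziegler}. Both $\varphi(F)$ and $\varphi'(F')$ extend to affine bases of $\Z^d$. So after composing $\varphi'$ with an affine automorphism of $\Z^d$, which changes none of its groups, we may assume that $\varphi$ and $\varphi'$ agree on the identified vertices. Together they define a placement $\varphi\#\varphi'$ of $K\#K'$ in which every face keeps its group. In \eqref{eq:faces} we have $\sum_{E\subseteq F}c_E(z)=1$ and $c_F(z)=z^d$, and so
\begin{equation}\label{eq:sum}
\hstar_{\varphi\#\varphi'}(z)=\hstar_\varphi(z)+\hstar_{\varphi'}(z)-1-z^d\,.
\end{equation}
\end{con}

Call a placement \emph{good} if it has at least two unimodular facets. A connected sum of good placements is good, so the construction can be iterated. Our summands are boundaries of simplices with a cyclic group, in the spirit of Payne's examples~\cite{payne}. We write $[n]:=1+z+\dots+z^{n-1}$.

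\begin{con}\label{con:block}
A \emph{type} is a tuple $\alpha=(\alpha_1,\dots,\alpha_k)$ of $k\ge2$ positive integers whose \emph{size} $r:=k+\alpha_1+\dots+\alpha_k$ is at most $d$. Put $L=L_\alpha:=\operatorname{lcm}(\alpha_1,\dots,\alpha_k)$ and
\[
f_\alpha(z):=[d+1-r]\,\sum_{s=1}^{L}z^{\lceil\alpha_1s/L\rceil+\dots+\lceil\alpha_ks/L\rceil}\,.
\]
Given an integer $m\ge0$, let $q:=Lm+1$ and
\[
b:=(\underbrace{1,\dots,1}_{r-k},-\alpha_1,\dots,-\alpha_k,\underbrace{0,\dots,0}_{d+1-r})\in\Z^{d+1}.
\]
The entries of $b$ add up to $0$, so the coordinate sum maps the lattice $\Lambda:=\Z^{d+1}+\Z\,b/q$ onto $\Z$. Choose an isomorphism $\Lambda\cong\Z^d\times\Z$ whose last coordinate is this sum. The $d+1$ unit vectors become points $(\varphi(v),1)$, and $\varphi$ is a placement of the boundary of the $d$-simplex. We call it the \emph{block} of type $\alpha$, \emph{multiplicity} $m$, and \emph{order} $q$.
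\end{con}

\begin{lem}\label{lem:block}
This block is good, and $\hstar_\varphi(z)=[d+1]+m\,f_\alpha(z)$.
\end{lem}

\begin{proof}
The group $G_\varphi(F)$ consists of those elements of $\Lambda/\Z^{d+1}=\{jb/q:0\le j<q\}$ whose support lies in $F$. Each $\alpha_i$ is coprime to $q$, so for $0<j<q$ the support of $jb/q$ is the face $E$ formed by the first $r$ vertices. Hence the $r\ge4$ facets that do not contain $E$ are unimodular. Moreover,
\[
\hgt\Bigl(\frac{jb}{q}\Bigr)=(r-k)\frac jq+\sum_{i=1}^k\Bigl(\Bigl\lceil\frac{\alpha_ij}{q}\Bigr\rceil-\frac{\alpha_ij}{q}\Bigr)=\sum_{i=1}^k\Bigl\lceil\frac{\alpha_ij}{q}\Bigr\rceil.
\]
For $1\le s\le L$, the $m$ integers $j$ with $(s-1)m<j\le sm$ satisfy $\frac{s-1}L<\frac jq<\frac sL$. Since $\alpha_i$ divides $L$, they all have $\lceil\alpha_ij/q\rceil=\lceil\alpha_is/L\rceil$. The links of $\emptyset$ and $E$ have $h$-polynomials $[d+1]$ and $[d+1-r]$, and the claim follows from \eqref{eq:bm}.
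\end{proof}

\begin{prop}\label{prop:sum}
Let $\alpha^1,\dots,\alpha^t$ be types, and let $m_1,\dots,m_t\ge0$ and $n\ge\max(1,t)$ be integers. Then
\[
1+z^d+n\,(z+\dots+z^{d-1})+\sum_{i=1}^tm_i\,f_{\alpha^i}(z)
\]
is the $\hstar$-polynomial of a good placement, and hence a boundary $\hstar$-polynomial.
\end{prop}

\begin{proof}
Take the connected sum of the $t$ blocks and of $n-t$ boundaries of unimodular $d$-simplices, and use \eqref{eq:sum}, Lemma~\ref{lem:block}, and Corollary~\ref{cor:convex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unimodal}]
For $2\le k\le e$, the type $\alpha=(1,\dots,1)$ of length $k$ has size $2k$ and $f_\alpha(z)=z^k+\dots+z^{d-k}$. The given polynomial equals
\[
1+z^d+a_1(z+\dots+z^{d-1})+\sum_{k=2}^{e}(a_k-a_{k-1})\,(z^k+\dots+z^{d-k})\,,
\]
so Proposition~\ref{prop:sum} applies with $t=e-1$ and $n=a_1$.
\end{proof}


\section{Dimensions at Most Eight}\label{sec:low}

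For $d\le5$, Theorem~\ref{thm:low} is a special case of Theorem~\ref{thm:unimodal}, so let $d\in\{6,7,8\}$. We use the following types, all of size exactly $d$. The last column lists the coefficients of $z^2,\dots,z^e$.
\[
\begin{array}{c|l|c|l|l}
d&\alpha&L_\alpha&f_\alpha(z)&\text{vector}\\ \hline
6&(2,2)&2&z^2+z^4&(1,0)\\
 &(1,1,1)&1&z^3&(0,1)\\ \hline
7&(2,3)&6&2z^2+z^3+z^4+2z^5&(2,1)\\
 &(1,4)&4&z^2+z^3+z^4+z^5&(1,1)\\
 &(1,1,2)&2&z^3+z^4&(0,1)\\ \hline
8&(2,4)&4&z^2+z^3+z^5+z^6&(1,1,0)\\
 &(3,3)&3&z^2+z^4+z^6&(1,0,1)\\
 &(1,2,2)&2&z^3+z^5&(0,1,0)\\
 &(1,1,1,1)&1&z^4&(0,0,1)
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:low}(a)]
Put $x_j:=a_j-a_1$ and $x:=(x_2,\dots,x_e)$. By \eqref{eq:lbt}, all $x_j\ge0$. In view of Proposition~\ref{prop:sum}, it suffices to write $x$ as a nonnegative integer combination of $e-1$ vectors from the table. For $d=6$ this is immediate. For $d=7$, inequality \eqref{eq:additive} reads $x_2\le2x_3$, and
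\[
x=\begin{cases}
x_2\,(1,1)+(x_3-x_2)\,(0,1)&\text{if }x_2\le x_3,\\
(x_2-x_3)\,(2,1)+(2x_3-x_2)\,(1,1)&\text{if }x_2>x_3.
\end{cases}
\]
For $d=8$, it reads $x_2\le x_3+x_4$, and
\[
x=\begin{cases}
x_2\,(1,1,0)+(x_3-x_2)\,(0,1,0)+x_4\,(0,0,1)&\text{if }x_2\le x_3,\\
x_3\,(1,1,0)+(x_2-x_3)\,(1,0,1)+(x_3+x_4-x_2)\,(0,0,1)&\text{if }x_2>x_3.
\end{cases}\qedhere
\]
\end{proof}

For part (b) we have one simplex too few, so two types must share a simplex. This uses the full strength of Theorem~\ref{thm:localglobal}: different primes can be assigned to different facets.

\begin{lem}\label{lem:coprime}
Consider $t\le d-1$ blocks whose types $\alpha^i$ have size $d$, with multiplicities $m_i$ and pairwise coprime orders $q_i$. Then $[d+1]+\sum_im_if_{\alpha^i}(z)$ is the $\hstar$-polynomial of a good placement.
\end{lem}

\begin{proof}
Label the vertices so that the distinguished faces $E$ of the $t$ blocks are distinct facets $F_1,\dots,F_t$ of the $d$-simplex. Apply Theorem~\ref{thm:localglobal} with a set $S$ that includes all prime factors of the $q_i$. Let $\varphi_p$ be the $i$th block if $p$ divides $q_i$, and a unimodular simplex for the other $p\in S$. In the resulting placement, $F_i$ has the same group as in the $i$th block, and the remaining $d+1-t\ge2$ facets are unimodular. The nonzero elements of the group of $F_i$ have support $F_i$, so they contribute $m_if_{\alpha^i}(z)$ to \eqref{eq:bm}.
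\end{proof}

To make the orders coprime, we split the multiplicities.

\begin{lem}\label{lem:split}
Let $L$ and $Q$ be positive integers such that $L$ is even or $Q$ is odd, and let $m\ge4Q$ be an integer. Then $m=m_1+m_2$ for integers $m_1,m_2\ge0$ such that $|m_1-m_2|\le4Q$ and the numbers $Lm_1+1$, $Lm_2+1$, and $Q$ are pairwise coprime.
\end{lem}

\begin{proof}
Let $N:=Lm+2$, and let $\rho$ be the product of the odd primes that divide $Q$ but not $N$. Put $\delta:=\rho$, $2\rho$, or $4\rho$ according to whether $m$ is odd, $m\equiv2\pmod4$, or $m\equiv0\pmod4$. Let $m_{1,2}:=(m\pm\delta)/2$ and $q_i:=Lm_i+1$. Then $2q_{1,2}=N\pm L\delta$, and any common divisor of $q_1$ and $q_2$ divides $N$.

A prime factor of $L$ divides neither $q_i$. An odd prime that divides $NQ$ but not $L$ divides exactly one of $N$ and $L\delta$, and so again divides neither $q_i$. It remains to consider the prime $2$. If $L$ is even, both $q_i$ are odd. If $m$ is even, both $m_i$ are even, so both $q_i$ are odd. Otherwise $N$ and $Q$ are odd, so only one of $q_1,q_2,Q$ is even.
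\end{proof}

\begin{prop}\label{prop:share}
Let $d\ge6$, and let $\alpha$ and $\beta$ be types of size $d$ such that $L_\alpha$ or $L_\beta$ is even. For all but finitely many $(m,m')\in\Z_{\ge0}^2$, the polynomial $[d+1]+m\,f_\alpha(z)+m'f_\beta(z)$ is the $\hstar$-polynomial of a good placement.
\end{prop}

\begin{proof}
Put $A:=L_\alpha m+1$ and $B:=L_\beta m'+1$. By symmetry we may assume $A\ge B$, and we must treat all sufficiently large $A$. By Lemma~\ref{lem:coprime}, it suffices to split $m$ and $m'$ into at most four parts in total, with pairwise coprime orders.

If $m\ge4B$, apply Lemma~\ref{lem:split} to $m$ with $L=L_\alpha$ and $Q=B$. Its parity hypothesis holds: if $L_\alpha$ is odd, then $L_\beta$ is even and so $B$ is odd.

Now let $m<4B$, so that $m'\ge\gamma A$ for large $A$, with a constant $\gamma>0$ depending only on $\alpha$ and $\beta$. Let $p$ be the largest prime with $p\le A$ and $p\equiv1\pmod{L_\alpha}$. By the prime number theorem for arithmetic progressions, $R:=A+1-p$ is $o(A)$. Split $m$ into the two parts with orders $p$ and $R$. For large $A$ we have $m'\ge4R$, and if $L_\beta$ is odd, then $L_\alpha$ is even and so $R$ is odd. Thus Lemma~\ref{lem:split} splits $m'$ into two parts whose orders $q_1,q_2$ are coprime to each other and to $R$, with
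\[
q_i\le\tfrac12(B+1)+2L_\beta R\le\tfrac12A+o(A)\,.
\]
For large $A$, the numbers $q_1,q_2,R$ are smaller than the prime $p$, and hence coprime to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(b)]
We use the decompositions of $x$ from part (a). If $d\in\{6,7\}$, then $a_1=1$ and each decomposition involves two types, at least one of which has even $L_\alpha$. So Proposition~\ref{prop:share} and Corollary~\ref{cor:convex} give the claim.

If $d=8$, then $a_1=2$ and each decomposition involves three types, among them $(2,4)$, for which $L_\alpha=4$. Choose two of the three types so that they include both $(2,4)$ and a type of largest multiplicity. For all but finitely many $x$, Proposition~\ref{prop:share} applies to this pair. Take the connected sum with the block of the third type, and apply Corollary~\ref{cor:convex}.
\end{proof}

\begin{exmp}
The polynomial $1+z+4z^2+7z^3+4z^4+z^5+z^6$ equals $[7]+3f_{(2,2)}(z)+6f_{(1,1,1)}(z)$. Both blocks have order $7$, so Lemma~\ref{lem:coprime} does not apply directly. After splitting $3=1+2$, the orders are $3$, $5$, and $7$. The polynomial is therefore realized by a lattice $6$-simplex whose facets have normalized volumes $3,5,7,1,1,1,1$.
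\end{exmp}


\section{The Limiting Cone}\label{sec:cone}

We return to arbitrary $d$. For a placement $\varphi$, let $w(\varphi)\in\Z^e$ list the coefficients of $z,\dots,z^e$ in $\hstar_\varphi(z)$, and let
\[
\MM_d:=\{w(\varphi):\varphi\text{ is a good placement}\}\,.
\]
By \eqref{eq:sum}, the set $\MM_d$ is closed under addition. By Corollary~\ref{cor:convex}, each of its elements equals $w(P)$ for some lattice $d$-polytope $P$. The boundary of a unimodular simplex and the blocks of types $(1,\dots,1)$ with multiplicity $1$ show that $\MM_d$ contains the vectors
\[
(1,1,\dots,1,1),\quad(1,1,\dots,1,2),\quad\dots,\quad(1,2,\dots,2,2)\,,
\]
which form a basis of $\Z^e$. We define $\CC_d$ to be the closure of the convex cone generated by $\MM_d$. It is full dimensional.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
(a) Let $K$ and $\varphi$ be as in Lemma~\ref{lem:triangulate}, and let $n:=|\partial P\cap\Z^d|$. Each facet of $K$ has $d$ vertices and each vertex lies in at least $d$ facets, so $K$ has at least $n$ facets. By \eqref{eq:faces}, the number $\hstar_{\partial P}(1)$ is the sum of $|G_\varphi(F)|$ over all facets $F$. Hence some facet $F=\{u_1,\dots,u_d\}$ satisfies $|G_\varphi(F)|\le\hstar_{\partial P}(1)/n$.

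We now make the placement good by changing it only over $F$. Put $F_0:=F$. For $i=1,\dots,d-1$, stack a new vertex $v_i$ onto the facet $F_{i-1}$, which again yields a sphere. Place $v_i$ at a lattice point at lattice distance $1$ from the hyperplane spanned by the image of $F_{i-1}$, and put $F_i:=\{v_1,\dots,v_i,u_{i+1},\dots,u_d\}$. Call the final placement $\varphi'$.

Because the distance is $1$, every element of the group of a face created in step $i$ has coordinate $0$ at $v_i$. By induction, every new face $E$ has group $G_\varphi(E\cap F)\subseteq G_\varphi(F)$. The two facets $\{v_1,\dots,v_{d-1},u_{d-1}\}$ and $\{v_1,\dots,v_{d-1},u_d\}$ each meet $F$ in a single vertex, so they are unimodular. Thus $w(\varphi')\in\MM_d$.

Each step removes one face and adds $2^d-1$ faces. For each of these faces $E$, the coefficient vector of $c_E(z)$ has $\ell_1$-norm at most $2^d\,|G_\varphi(F)|$. Therefore \eqref{eq:faces} gives
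\[
\|w(P)-w(\varphi')\|_1\le d\,4^d\,|G_\varphi(F)|\le\frac{d\,4^d}{n}\,\hstar_{\partial P}(1)\,,
\]
and dividing by $\hstar_{\partial P}(1)$ proves (a).

(b) We use the usual conductor argument for affine semigroups; see, e.g., \cite{khovanskii}. The unit vectors of $\CC'$ form a compact subset of the interior of $\CC_d$, which is also the interior of the convex cone generated by $\MM_d$. So they lie in the interior of a cone $D$ generated by finitely many $w_1,\dots,w_s\in\MM_d$, and we may assume that the $w_i$ include a basis of $\Z^e$.

Every point of $D\cap\Z^e$ is a nonnegative integer combination of the $w_i$ plus a lattice point of the bounded set $\sum_i[0,1)\,w_i$. Each of these finitely many lattice points is an integer combination of the $w_i$. Hence, for a large integer $N$, the vector $c:=N(w_1+\dots+w_s)$ satisfies $(c+D)\cap\Z^e\subseteq\MM_d$. By compactness, every sufficiently long vector of $\CC'$ lies in $c+D$. Thus all but finitely many points of $\CC'\cap\Z^e$ lie in $\MM_d$.
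\end{proof}

\begin{rmk}
For $d\le8$, Theorem~\ref{thm:stapledon} and the proof of Theorem~\ref{thm:low}(a) determine the cone: $\CC_d$ is cut out by $0\le a_1\le a_j$ for $2\le j\le e$, together with $a_1+a_2\le2a_3$ if $d=7$, and with $a_1+a_2\le a_3+a_4$ if $d=8$.
\end{rmk}


\begin{thebibliography}{99}

\bibitem{bajobeck}
E.~Bajo and M.~Beck, \emph{Boundary $\hstar$-polynomials of rational polytopes}, SIAM J. Discrete Math. \textbf{37} (2023); arXiv:2206.04175.

\bibitem{betkemcmullen}
U.~Betke and P.~McMullen, \emph{Lattice points in lattice polytopes}, Monatsh. Math. \textbf{99} (1985), 253--265.

\bibitem{billeralee}
L.~J. Billera and C.~W. Lee, \emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A \textbf{31} (1981), 237--255.

\bibitem{ehrhart}
E.~Ehrhart, \emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. Paris \textbf{254} (1962), 616--618.

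\bibitem{ekedahl}
T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{hibi}
T.~Hibi, \emph{A lower bound theorem for Ehrhart polynomials of convex polytopes}, Adv. Math. \textbf{105} (1994), 162--165.

\bibitem{juhnkeschlie}
M.~Juhnke and S.~Schlie, \emph{Boundary $\hstar$-vectors and unimodular triangulations}, preprint (2026), arXiv:2604.24377.

\bibitem{khovanskii}
A.~G. Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. \textbf{26} (1992), 276--281.

\bibitem{lagariasziegler}
J.~C. Lagarias and G.~M. Ziegler, \emph{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}, Canad. J. Math. \textbf{43} (1991), 1022--1035.

\bibitem{payne}
S.~Payne, \emph{Ehrhart series and lattice triangulations}, Discrete Comput. Geom. \textbf{40} (2008), 365--376.

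\bibitem{scott}
P.~R. Scott, \emph{On convex lattice polygons}, Bull. Austral. Math. Soc. \textbf{15} (1976), 395--399.

\bibitem{stapledon09}
A.~Stapledon, \emph{Inequalities and Ehrhart $\delta$-vectors}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5615--5626.

\bibitem{stapledon16}
A.~Stapledon, \emph{Additive number theory and inequalities in Ehrhart theory}, Int. Math. Res. Not. (2016), 1497--1540; arXiv:0904.3035.

\bibitem{ziegler}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\bibitem{ziegleradditive}
G.~M. Ziegler, \emph{Additive structures on $f$-vector sets of polytopes}, Adv. Geom. \textbf{20} (2020), 217--231.

\end{thebibliography}

\end{document}
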